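\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\core}{core}

\title{On the complexity of semi-discrete optimal transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the power diagram which optimally transports a bounded density onto $N$ random points has $O(N)$ faces in expectation, whereas the worst case is $N^{\lceil d/2\rceil}$. This holds in $\R^3$ for every bounded, compactly supported sampling density, and in every dimension for densities comparable to the indicator of a finite union of convex bodies.
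\end{abstract}

\section{Introduction}\label{sec: intro}

This paper concerns the number of faces of the partition that solves a semi-discrete optimal transport problem. One is given a probability density $\rho$ on $\R^d$, a set of \emph{sites} $Y=\{y_1,\dots,y_N\}$, and masses $m_i>0$ with sum one. One looks for the map $T:\R^d\to Y$ that minimizes
\[
\int |x-T(x)|^2\rho(x)\,dx
\]
among the maps sending mass $m_i$ to $y_i$. By \cite{Bre91,AHA98}, there are weights $\psi\in\R^N$ such that $T=\nabla u$, where
\begin{equation}\label{eqn: u}
u(x)=\max_{i}\,(x\cdot y_i-\psi_i).
\end{equation}
Thus $T=y_i$ on the convex cell $C_i=\{x\mid u(x)=x\cdot y_i-\psi_i\}$. These cells form a \emph{power diagram}, also called a Laguerre diagram. The standard algorithms \cite{Mer11,Lev15,KMT19,MT21} construct such a diagram at each iteration and solve a linear system or take a step determined by it. Their cost is therefore tied to its number of faces.

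In the plane this number is $O(N)$. For $d\geq 3$ it can be of order $N^{\lceil d/2\rceil}$ \cite{Aur87}, although this growth is not what one sees in three-dimensional computations such as \cite{Lev15}. For Voronoi diagrams the corresponding discrepancy is well understood. Dwyer \cite{Dwy91} proved that the Voronoi diagram of $N$ uniform points in a ball has $O(N)$ faces in expectation, and Erickson \cite{Eri05} proved a linear bound for dense point sets in $\R^3$. Both arguments rest on the empty ball property, which is lost when weights are present. We are not aware of an earlier result of this type for the diagrams produced by optimal transport.

Our main theorem gives such a result. After dilating the variables $x$ and $y$ separately, we may assume that the source and the sites lie in the closed unit ball $B_1$. Let $F(\psi)$ be the number of faces, of all dimensions, of the diagram that meet $B_1$ (see Definition~\ref{def: faces}). The only property of the weights that we use is that no cell is too small:
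\begin{equation}\label{eqn: fat}
|C_i\cap B_1|\geq \frac{\delta}{N}\qquad\text{for all } i .
\end{equation}

\begin{thm}\label{thm: main}
Let $d\geq 3$ and $\delta>0$. Let $y_1,\dots,y_N$ be independent random points of $B_1\subset\R^d$, and suppose that the average of their laws has a density $f\leq\Lambda$. Then there is a random variable $Z$, depending only on the sites, such that almost surely
\[
F(\psi)\leq Z\qquad\text{for every $\psi$ satisfying \eqref{eqn: fat}},
\]
and the following bounds hold.
\begin{enumerate}
\item[(a)] If $d=3$, then $\E Z\leq CN$.
\item[(b)] Let $d$ be arbitrary, and suppose that $f\geq\lambda>0$ on a union $\Omega$ of $r$ convex bodies and that $f=0$ outside $\Omega$. Then $\E Z\leq CN$.
\item[(c)] In general, $\E Z\leq CN^{\alpha}$ with $\alpha=\frac{d-1}{d+1}\lceil d/2\rceil$.
\end{enumerate}
The constant $C$ depends only on $d$, $\delta$, $\Lambda$, and in (b) also on $\lambda$ and $r$.
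\end{thm}

The linear bounds are optimal, since there are $N$ cells. The sites need not be identically distributed, so jittered grids are included along with i.i.d.\ samples. Part (b) covers all convex supports and all polyhedral supports, connected or not.

\begin{cor}\label{cor: transport}
Assume that the sites are as in (a) or (b) of Theorem~\ref{thm: main}. Let $\rho\leq\Lambda'$ be a probability density supported in $B_1$, and let $m_i\geq c_0/N$. Both $\rho$ and the masses may depend on the sites. Then the power diagram of the optimal map has at most $Z$ faces meeting $B_1$, where $\E Z\leq CN$ and $C$ now depends on $c_0/\Lambda'$ in place of $\delta$.
\end{cor}

No lower bound, continuity or convexity is required of the source. In particular, the limiting optimal map may be discontinuous. The uniformity in $\psi$ also has a practical use. Along the damped Newton method of \cite{KMT19}, the cell masses never fall below half of the least initial or target mass. If these masses are at least $c_0/N$, then $Z$ bounds the size of every iterate at once.

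Some hypothesis on the sites is necessary: in the Appendix we give a diagram in $\R^3$ that satisfies \eqref{eqn: fat} and has at least $N^2/4$ faces. We do not know whether the linear bound holds for all bounded densities when $d\geq4$, and we do not claim that the exponent in (c) is sharp there. The theorem concerns the size of the diagram, not the time needed to compute it.

If both densities are smooth and positive, the large scale regularity theory of \cite{GHO21} suggests that typical cells are round, which would explain a linear bound. In our setting the cells can be arbitrarily elongated. The main difficulty, however, is that the optimal weights depend on the whole sample. One cannot compute the probability that $d+1$ given sites span a face, as is done in \cite{Dwy91}. We avoid this by treating all weights together. A comparison of volumes shows that \eqref{eqn: fat} prevents a site from lying deep inside a low section of the dual potential. We then cover all faces by $O(N)$ such sections, few of which are elongated, and show that such sections cannot hold many random points.

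Several ingredients have well-known antecedents. Limiting the flat pieces of a convex function by the volume of its slopes is a technique of Monge--Amp\`ere theory; see Caffarelli \cite{Caf93}, and Kim and Kitagawa \cite{KK14} for a direct geometric form. Our covering is a version of the cap coverings of \cite{ELR70,BL88} and of the covering by sections in \cite{CG96}. Counting faces by collecting them in caps that contain few points is the method of \cite{DGGT16,AAFM22}. Lemma~\ref{lem: hollow}(i) is in the spirit of B\'ar\'any's estimate \cite{Bar01} for random points in convex position.

The paper is arranged as follows. Section~\ref{sec: geometry} contains definitions and the classical results that we quote. In Section~\ref{sec: deterministic} we construct the covering for an arbitrary set of sites, so that the geometry is seen without any probability. Section~\ref{sec: random} contains the estimates for random sites, and Section~\ref{sec: proof} completes the proof. The example is in Appendix~\ref{sec: example}.

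\section{Geometry of power diagrams}\label{sec: geometry}

\begin{rmk}\label{rmk: notation}
Throughout, we write
\[
\eps=N^{-1/d},\qquad \kappa=\lceil d/2\rceil,\qquad \beta=\frac{d-1}{d+1},
\]
so that $\alpha=\beta\kappa$. Balls $B(z,s)$ and $B_s=B(0,s)$ are closed, $|\cdot|$ denotes Lebesgue measure, and $\#$ denotes cardinality. A \emph{convex body} is a compact convex set with nonempty interior. The letters $C$ and $c$ stand for positive constants with the dependence stated in Theorem~\ref{thm: main}, and may change from line to line. The sites are always distinct, which holds almost surely in the random setting.
\end{rmk}

\begin{defin}\label{def: faces}
Given weights $\psi$ and a point $x$, put $Y(x)=\{y_i\mid x\in C_i\}$. The relatively open faces of the power diagram are the level sets of the map $x\mapsto Y(x)$. Accordingly,
\[
F(\psi)=\#\{Y(x)\mid x\in B_1\}.
\]
\end{defin}

\begin{lem}\label{lem: ubt}
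Fix $\psi$, and let $A\subset Y$ have $m$ elements. Then at most $Cm^{\kappa}$ of the sets $Y(x)$ are contained in $A$.
\end{lem}

\begin{proof}
Consider the polytope $\conv\{(y_i,\psi_i)\mid y_i\in A\}\subset\R^{d+1}$. If $Y(x)\subset A$, then $Y(x)$ consists of the sites of $A$ whose lifts lie on the face where $(y,s)\mapsto x\cdot y-s$ is maximal. Hence that face determines $Y(x)$. By the upper bound theorem \cite{McM70}, a polytope in $\R^{d+1}$ with at most $m$ vertices has at most $Cm^{\lfloor (d+1)/2\rfloor}$ nonempty faces.
\end{proof}

\begin{defin}\label{def: depth}
Let $P$ be a compact convex set. The \emph{depth} of a point $y\in P$ is
\[
\dep_P(y)=\inf\{|P\cap H|\mid H \text{ is a closed half-space containing } y\}.
\]
We call $P$ \emph{$K$-hollow} if every site in $P$ has depth at most $K\eps^d$. A compact convex subset of a $K$-hollow set is again $K$-hollow.

If $P$ is a convex body with centroid $b$, its \emph{core} is $\core P=b+\frac12(P-b)$. Its \emph{width} $w(P)$ is the least thickness of a slab containing it.
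\end{defin}

By John's theorem, every convex body satisfies
\begin{equation}\label{eqn: john}
w(P)^d\leq \diam(P)\,w(P)^{d-1}\leq C|P|.
\end{equation}

\begin{lem}\label{lem: core}
Let $P$ be a convex body, let $y\in\core P$, and put $\theta=1/(2d+1)$. Then
\[
y-\theta(P-y)\subset P\qquad\text{and}\qquad \dep_P(y)\geq\tfrac12\theta^d|P|.
\]
\end{lem}

\begin{proof}
Place the centroid at the origin. Then $-P\subset dP$ (see \cite[Section 2.3]{Sch14}), so $y-P\subset(d+\frac12)P$. Therefore $y+\theta(y-P)\subset\frac12P+\frac12P=P$. It follows that $P\cap(2y-P)$ contains $y+\theta(P-y)$. The set $P\cap(2y-P)$ is symmetric about $y$, so a half-space containing $y$ contains at least half of its volume.
\end{proof}

The next two classical results are needed only for parts (a) and (c) of Theorem~\ref{thm: main}.

\begin{thm}[see \cite{BL88,Bar07}]\label{thm: wet}
For every convex body $P\subset\R^d$ and every $\tau>0$,
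\[
|\{y\in P\mid \dep_P(y)\leq\tau\}|\leq C(d)\,|P|^{\beta}\,\tau^{2/(d+1)}.
\]
\end{thm}

\begin{thm}[Bronshtein \cite{Bro76}]\label{thm: entropy}
For $0<\sigma\leq1$, the family of compact convex subsets of a unit cube in $\R^d$ has a $\sigma$-net in the Hausdorff distance, consisting of compact convex sets, with at most $\exp(C(d)\,\sigma^{-(d-1)/2})$ elements.
\end{thm}

\section{Deterministic sites}\label{sec: deterministic}

In this section $Y$ is any set of $N$ points of $B_1$, and the constants depend only on $d$ and $\delta$. We prove that the faces can be collected in a small family of hollow bodies.

\begin{thm}\label{thm: covering}
There is a constant $K=K(d,\delta)$ with the following property. If $\psi$ satisfies \eqref{eqn: fat}, then there are $K$-hollow convex bodies $P_1,\dots,P_J$, each containing a site, such that
\begin{enumerate}
\item[(i)] for every $x\in B_1$, the set $Y(x)$ is contained in some $P_j$;
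\item[(ii)] $\sum_j|P_j|\leq C$ and $J\leq CN$;
\item[(iii)] $\#\{j\mid \diam P_j\geq q\eps\}\leq CNq^{-1/d}$ for every $q\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}\

\subsubsection*{Step 0}
We first introduce the dual potential and its sections. With $u$ as in \eqref{eqn: u}, define
\[
v(y)=\max_{x\in B_2}\,\bigl(x\cdot y-u(x)\bigr),\qquad y\in\R^d.
\]
This function is convex and $2$-Lipschitz. From \eqref{eqn: u} we get $v(y_i)\leq\psi_i$, and equality holds because $C_i$ meets $B_1$. For $x\in B_1$ and $t>0$, put
\[
g_x(y)=v(y)-x\cdot y+u(x),\qquad S_x(t)=\{y\mid g_x(y)\leq t\}.
\]
The function $g_x$ is nonnegative, convex and $3$-Lipschitz, and it vanishes on $Y(x)$. Since $u$ is $1$-Lipschitz, testing the definition of $v$ with $x+y/|y|$ gives $g_x(y)\geq|y|-1$. Hence, for any $y^*\in Y(x)$,
\begin{equation}\label{eqn: balls}
B(y^*,t/3)\subset S_x(t)\subset B_{1+t}.
\end{equation}
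Moreover, convexity gives
\begin{equation}\label{eqn: dilation}
S_x(st)\subset y^*+s\,(S_x(t)-y^*)\qquad\text{for } s\geq1.
\end{equation}

\subsubsection*{Step 1}
We claim that every site $y_i\in S_x(t)$ satisfies
\begin{equation}\label{eqn: shallow}
\dep_{S_x(t)}(y_i)\leq C\,t^d\eps^{-d}.
\end{equation}
Let $G=(C_i\cap B_1)-x$, so that $|G|\geq\delta\eps^d$. For $x'\in C_i\cap B_1$ and any $y$, we have
\[
v(y)\geq x'\cdot y-u(x')=v(y_i)+x'\cdot(y-y_i).
\]
Consequently
\[
\xi\cdot(y-y_i)\leq g_x(y)-g_x(y_i)\leq t\qquad\text{for all }\xi\in G,\ y\in S_x(t).
\]
Choose $\xi_1,\dots,\xi_d\in G$ maximizing $D=|\det(\xi_1,\dots,\xi_d)|$. By Cramer's rule, $G$ is contained in $\{\sum_l s_l\xi_l\mid |s_l|\leq1\}$, and so $D\geq2^{-d}\delta\eps^d$.

Let $H$ be the half-space $\{y\mid\sum_l\xi_l\cdot(y-y_i)\geq0\}$. On $S_x(t)\cap H$, the $d$ affine functions $t-\xi_l\cdot(y-y_i)$ are nonnegative and their sum is at most $dt$. Thus $S_x(t)\cap H$ lies in a simplex of volume $(dt)^d/(d!\,D)$. This proves \eqref{eqn: shallow}.

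\subsubsection*{Step 2}
Put $A=4d+4$. We claim that, for $x,x'\in B_1$,
\begin{equation}\label{eqn: engulf}
S_x(t)\cap\core S_{x'}(t)\neq\emptyset\quad\Longrightarrow\quad S_{x'}(t)\subset S_x(At).
\end{equation}
Let $y$ belong to the intersection. The function $a=g_x-g_{x'}$ is affine, it is at least $-t$ on $S_{x'}(t)$, and $a(y)\leq t$. Given $y'\in S_{x'}(t)$, Lemma~\ref{lem: core} shows that $y-\theta(y'-y)\in S_{x'}(t)$. Hence
\[
-t\leq(1+\theta)a(y)-\theta a(y').
\]
This gives $a(y')\leq(1+2/\theta)t=(4d+3)t$, and therefore $g_x(y')\leq At$.

\subsubsection*{Step 3}
Next we show that thin sections occupy little space. For $0<t\leq3\sqrt d$ and $w>0$, let $U(t,w)$ be the union of all sections $S_x(t)$, $x\in B_1$, whose width is at most $w$. We claim that $U(t,w)$ lies in a set of measure at most
\begin{equation}\label{eqn: thin}
C\,w^2/t .
\end{equation}
Let $y$ belong to such a section. By \eqref{eqn: dilation}, $S_x(2t)$ lies in a slab of thickness $2w$, with unit normal $e$, say. Neither of the points $y\pm3we$ belongs to $S_x(2t)$. Setting
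\[
\phi_y(\xi)=v(y+\xi)+v(y-\xi)-2v(y)=g_x(y+\xi)+g_x(y-\xi)-2g_x(y),
\]
we find that $\phi_y(3we)>2t$. The function $\phi_y$ is convex, even and nonnegative. The ball $B_{3w}$ is contained in the convex hull of the points $\pm he_l$, where $h=3\sqrt d\,w$ and $e_1,\dots,e_d$ is the standard basis. Hence
\[
\sum_{l=1}^d\phi_y(he_l)>2t\qquad\text{for all } y\in U(t,w).
\]
On the other hand, a convex $2$-Lipschitz function $\varphi$ on $\R$ satisfies
\[
\int_\R\bigl(\varphi(s+h)+\varphi(s-h)-2\varphi(s)\bigr)\,ds=h^2\varphi''(\R)\leq4h^2 .
\]
By Fubini's theorem, the integral of $\sum_l\phi_y(he_l)$ over $y\in B_{1+3\sqrt d}$ is at most $Cw^2$. This ball contains $U(t,w)$ by \eqref{eqn: balls}, so Chebyshev's inequality gives \eqref{eqn: thin}.

\subsubsection*{Step 4}
We now select the bodies. Put $t_k=2^k\eps^2$. For $x\in B_1$, let $k(x)$ be the least integer $k\geq0$ such that $|S_x(t_k)|\geq\eps^d$. By \eqref{eqn: balls}, this inequality holds as soon as $t_k\geq\frac32\sqrt d\,\eps$. So $k(x)$ exists and $t_{k(x)}\leq3\sqrt d$. By minimality and \eqref{eqn: dilation},
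\begin{equation}\label{eqn: small volume}
|S_x(t_{k(x)})|<2^d\eps^d\qquad\text{whenever } k(x)\geq1 .
\end{equation}

For each $k$, choose a maximal family of points $x$ with $k(x)=k$ for which the cores of the sections $S_x(t_k)$ are pairwise disjoint. Each core has volume at least $2^{-d}\eps^d$ and lies in a fixed ball, so the family is finite. Only finitely many values of $k$ occur. List all the chosen points as $x_1,\dots,x_J$, and write
\[
k_j=k(x_j),\qquad S_j=S_{x_j}(t_{k_j}),\qquad P_j=S_{x_j}(At_{k_j}).
\]
We call $k_j$ the \emph{level} of $j$. Each $P_j$ contains the nonempty set $Y(x_j)$. By \eqref{eqn: dilation},
\begin{equation}\label{eqn: comparable}
\eps^d\leq|P_j|\leq(2A)^d|\core S_j|,\qquad \diam P_j\leq A\diam S_j .
\end{equation}

Let $x\in B_1$ and $k=k(x)$. By maximality, the core of $S_x(t_k)$ meets some $S_j$ of level $k$. Then \eqref{eqn: engulf} gives $Y(x)\subset S_x(t_k)\subset P_j$, which is (i).

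If $k_j=0$, then \eqref{eqn: shallow} with $t=A\eps^2$ shows that every site in $P_j$ has depth at most $C\eps^d$. If $k_j\geq1$, the same is true because $|P_j|\leq(2A)^d\eps^d$ by \eqref{eqn: small volume} and \eqref{eqn: dilation}. Thus all the $P_j$ are $K$-hollow for some $K=K(d,\delta)$.

\subsubsection*{Step 5}
It remains to count. The cores of level $0$ are disjoint subsets of a fixed ball, so their total volume is at most $C$. At a level $k\geq1$, every $S_j$ has width at most $C\eps$, by \eqref{eqn: small volume} and \eqref{eqn: john}. By Step 3, the cores of that level have total volume at most $C\eps^2/t_k=C2^{-k}$. Summing over $k$ and using \eqref{eqn: comparable}, we obtain (ii).

To prove (iii), consider the indices $j$ with $\diam P_j\geq q\eps$. By (ii), at most $CNq^{-1/2}$ of them have $|S_j|\geq\sqrt q\,\eps^d$. For each of the others, \eqref{eqn: john} and \eqref{eqn: comparable} give
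\[
w(S_j)^{d-1}\leq C\eps^{d-1}q^{-1/2},\qquad\text{that is,}\qquad w(S_j)^2\leq C\eps^2q^{-1/(d-1)} .
\]
By Step 3, the cores of those of level $k$ have total volume at most $C2^{-k}q^{-1/(d-1)}$. So there are at most $CN2^{-k}q^{-1/(d-1)}$ of them. Summing over $k$ proves (iii).
\end{proof}

\section{Random sites -- set up for the proof of Theorem~\ref{thm: main}}\label{sec: random}

By Theorem~\ref{thm: covering} and Lemma~\ref{lem: ubt}, we have to bound the number of sites in a hollow set. The set depends on the sample, so the bound must hold for all hollow sets at once. A single union bound over $B_1$ would cost a power of $\log N$. We work instead in balls of radius $q\eps$, where the cost is a power of $\log q$, and this will be absorbed by Theorem~\ref{thm: covering}(iii).

From now on the sites are as in Theorem~\ref{thm: main}, and $K$ is the constant of Theorem~\ref{thm: covering}. For a Borel set $E$, the variable $\#(Y\cap E)$ is a sum of independent indicators with mean $N\int_Ef$. Hence $\E\, e^{\#(Y\cap E)}\leq\exp((e-1)\Lambda N|E|)$, and
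\begin{equation}\label{eqn: upper tail}
\Prob\bigl(\#(Y\cap E)\geq2\Lambda N|E|+s\bigr)\leq e^{-s}\qquad\text{for } s\geq0 .
\end{equation}
Under the hypothesis of part (b) we also have
\begin{equation}\label{eqn: void}
\Prob(Y\cap E=\emptyset)\leq e^{-\lambda N|E|}\qquad\text{for } E\subset\Omega .
\end{equation}

The first lemma replaces convex sets by a finite family. For a simplex $T$ with ordered vertices $a_0,\dots,a_d$, we write
\[
T^*=\Bigl\{a_0+\sum_{l=1}^d s_l(a_l-a_0)\ \Big|\ |s_l|\leq1\Bigr\},\qquad\text{so that}\quad |T^*|=2^dd!\,|T| .
\]

\begin{lem}\label{lem: discretize}
For each $q\geq2$ there is a family $\mathcal T$ of at most $q^{C}$ nondegenerate simplices such that every nonempty compact convex set $P\subset B_q$ has the following two properties.
\begin{enumerate}
\item[(i)] There is $T\in\mathcal T$ with $P\subset T^*$ and $|T^*|\leq C(|P|+1)$.
\item[(ii)] If $|P|\geq C$, there is $T\in\mathcal T$ with $T\subset P$ and $|T|\geq c|P|$.
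\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=q^{-d}$, so that $\sqrt d\,\eta\leq1$. Let $\mathcal T$ consist of all ordered nondegenerate simplices with vertices in $\eta\Z^d\cap B_{q+1}$. Perimeter is monotone under inclusion of convex sets. Hence the points within distance $\sqrt d\,\eta$ of $\partial P$ form a set of measure at most $C\eta q^{d-1}\leq C$.

If $G$ is a finite set that affinely spans $\R^d$, and $T$ is a simplex of largest volume with vertices in $G$, then $\conv G\subset T^*$ by Cramer's rule. For (i), let $G$ be the set of vertices of the closed grid cubes that meet $P$. Then $P\subset\conv G$ and $|T|\leq|\conv G|\leq|P|+C$. For (ii), let $G$ be the set of vertices of the grid cubes contained in $P$. Then $T\subset P$ and $|T^*|\geq|\conv G|\geq|P|-C$.
\end{proof}

\begin{lem}\label{lem: hollow}
Given $M\geq1$, there is a constant $L$, depending on $M$ and on the parameters of Theorem~\ref{thm: main}, with the following property. For every $z\in\R^d$ and $q\geq2$ there is an event $\mathcal G(z,q)$, of probability at least $1-q^{-M}$, on which every $K$-hollow convex body $P\subset B(z,q\eps)$ satisfies
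\begin{enumerate}
\item[(i)] $\#(Y\cap P)\leq L\bigl((N|P|)^\beta+\log q\bigr)$;
\item[(ii)] $\#(Y\cap P)\leq L\log q$, if the hypothesis of Theorem~\ref{thm: main}(b) holds.
\end{enumerate}
\end{lem}

\begin{proof}
We use the coordinates $(y-z)/\eps$. In these coordinates $P\subset B_q$, the factor $N$ disappears from \eqref{eqn: upper tail}, \eqref{eqn: void} and (i), and hollowness means that every site in $P$ has depth at most $K$. Let $\mathcal T$ be the family of Lemma~\ref{lem: discretize}, and put $s=\log(2q^M\#\mathcal T)$. Then $s\leq C\log q$, where constants in this proof may depend on $M$. By \eqref{eqn: upper tail}, outside an event of probability $\frac12q^{-M}$ we have
\begin{equation}\label{eqn: boxes}
\#(Y\cap T^*)\leq2\Lambda|T^*|+s\qquad\text{for all }T\in\mathcal T .
\end{equation}
In each of the two cases we remove one more event of probability at most $\frac12q^{-M}$. Since (ii) implies (i), it is enough to treat them separately.

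\medskip
\noindent\emph{Proof of (ii).}
By \eqref{eqn: void}, we may assume that every $T\in\mathcal T$ with $T\subset\Omega$ and $|T|\geq s/\lambda$ contains a site. Write $\Omega=\Omega_1\cup\dots\cup\Omega_r$ with each $\Omega_a$ convex. Let $P$ be hollow, and let $P^a=P\cap\Omega_a$, which is also hollow.

Suppose that $|P^a|\geq C_1\log q$, where $C_1$ is a large constant. By Lemma~\ref{lem: discretize}(ii), the core of $P^a$ contains some $T\in\mathcal T$ with $|T|\geq s/\lambda$, and so it contains a site. By Lemma~\ref{lem: core}, that site has depth at least $c|P^a|>K$ in $P^a$, a contradiction. Therefore $|P^a|\leq C_1\log q$. Lemma~\ref{lem: discretize}(i) and \eqref{eqn: boxes} now give $\#(Y\cap P^a)\leq C\log q$. All sites lie in $\Omega$ almost surely, so summing over $a$ proves (ii).

\medskip
\noindent\emph{Proof of (i).}
Fix $T\in\mathcal T$ with $n:=|T^*|\geq1$. Let $\Phi$ be an affine map taking $T^*$ onto a unit cube $Q$, and put $\sigma=n^{-2/(d+1)}$. Take a $\sigma/2$-net from Theorem~\ref{thm: entropy} and add $B_{\sigma/2}$ to each of its members. We obtain a family $\mathcal N$ of convex bodies, contained in a ball of radius $C$, with
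\[
\log\#\mathcal N\leq C\sigma^{-(d-1)/2}=Cn^\beta ,
\]
such that every convex body $R\subset Q$ satisfies
\begin{equation}\label{eqn: bracket}
R\subset R'\subset R+B_\sigma\qquad\text{for some }R'\in\mathcal N .
\end{equation}
For $R'\in\mathcal N$, define
\[
W(R')=\{y\in R'\mid \dist(y,\partial R')\leq2\sigma\ \text{ or }\ \dep_{R'}(y)\leq2^dK/n\}.
\]
By Theorem~\ref{thm: wet} and the bound on the perimeter of $R'$, we have $|W(R')|\leq C\sigma$. Thus $|\Phi^{-1}W(R')|\leq Cn\sigma=Cn^\beta$. Apply \eqref{eqn: upper tail} with $s+\log\#\mathcal N$ in place of $s$. Outside an event of probability $e^{-s}$, we get
\begin{equation}\label{eqn: shells}
\#\bigl(Y\cap\Phi^{-1}W(R')\bigr)\leq Cn^\beta+s\qquad\text{for all }R'\in\mathcal N .
\end{equation}
We may therefore assume \eqref{eqn: shells} for all $T\in\mathcal T$ with $|T^*|\geq1$.

Now let $P$ be hollow, and choose $T$ by Lemma~\ref{lem: discretize}(i). If $|T^*|<1$, then (i) follows from \eqref{eqn: boxes}. Otherwise let $R=\Phi(P)$, and choose $R'$ as in \eqref{eqn: bracket}. We claim that $y=\Phi(y_i)$ lies in $W(R')$ for every site $y_i\in P$. Note that $y\in R'$ and $\dep_R(y)\leq K/n$. There are two cases.

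\smallskip
\noindent\emph{Case 1: $B(y,\sigma)\not\subset R$.}
If $B(y,2\sigma)$ were contained in $R'\subset R+B_\sigma$, a comparison of support functions would give $B(y,\sigma)\subset R$. Hence $\dist(y,\partial R')\leq2\sigma$.

\smallskip
\noindent\emph{Case 2: $B(y,\sigma)\subset R$.}
Then $R'\subset R+(R-y)=y+2(R-y)$. Thus $|R'\cap H|\leq2^d|R\cap H|$ for each half-space $H$ containing $y$, and $\dep_{R'}(y)\leq2^dK/n$.

\smallskip
This proves the claim. Since $n\leq C(|P|+1)$, the bound (i) follows from \eqref{eqn: shells}.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

We now combine the covering of Section~\ref{sec: deterministic} with Lemma~\ref{lem: hollow}. Below, $q$ runs over the set $\{2,4,8,\dots\}$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]\

\subsubsection*{Step 0}
Apply Lemma~\ref{lem: hollow} with $M=2d\kappa+2$. Let $\mathcal Z=\eps\Z^d\cap B_{1+\sqrt d}$, which has at most $CN$ points, and define
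\[
Z_0=\sum_{z\in\mathcal Z}\ \sum_{q}\ \mathbf 1_{\mathcal G(z,q)^c}\ \#\bigl(Y\cap B(z,q\eps)\bigr)^{\kappa}.
\]
This random variable does not involve the weights. By \eqref{eqn: upper tail},
\[
\E\,\#\bigl(Y\cap B(z,q\eps)\bigr)^{2\kappa}\leq Cq^{2d\kappa}.
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eqn: Z0}
\E Z_0\leq CN\sum_q q^{d\kappa-M/2}\leq CN .
\end{equation}

\subsubsection*{Step 1}
Fix the sites and any $\psi$ satisfying \eqref{eqn: fat}. Let $P_1,\dots,P_J$ be given by Theorem~\ref{thm: covering}. For each $j$, choose $z_j\in\mathcal Z$ within distance $\sqrt d\,\eps$ of a site in $P_j$, and let $q_j$ be the least $q$ with $P_j\subset B(z_j,q\eps)$. If $q_j>4\sqrt d$, then
\[
\diam P_j\geq(q_j/2-\sqrt d)\,\eps\geq q_j\eps/4 .
\]
By parts (ii) and (iii) of Theorem~\ref{thm: covering}, we have $\#\{j\mid q_j=q\}\leq CNq^{-1/d}$ for every $q$. Consequently
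\begin{equation}\label{eqn: logs}
\sum_j(\log q_j)^\kappa\leq CN\sum_q q^{-1/d}(\log q)^\kappa\leq CN .
\end{equation}

\subsubsection*{Step 2}
Call $j$ \emph{good} if the event $\mathcal G(z_j,q_j)$ occurs. By Theorem~\ref{thm: covering}(i), each set $Y(x)$ with $x\in B_1$ is contained either in some $P_j$ with $j$ good, or in a ball $B(z,q\eps)$, $z\in\mathcal Z$, for which $\mathcal G(z,q)$ fails. We apply Lemma~\ref{lem: ubt} once to each such body and once to each such ball. This yields
\begin{equation}\label{eqn: split}
F(\psi)\leq CZ_0+C\sum_{j\text{ good}}\#(Y\cap P_j)^\kappa .
\end{equation}

\subsubsection*{Step 3}
Under the hypothesis of (b), Lemma~\ref{lem: hollow}(ii) and \eqref{eqn: logs} bound the last sum by $CN$. So $F(\psi)\leq Z:=C(Z_0+N)$, and (b) follows from \eqref{eqn: Z0}.

In the general case we use Lemma~\ref{lem: hollow}(i). For $d\geq3$ we have $\alpha=\beta\kappa\geq1$. By Theorem~\ref{thm: covering}(ii) and \eqref{eqn: logs},
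\[
\sum_{j\text{ good}}\#(Y\cap P_j)^\kappa
\leq C\sum_j(N|P_j|)^{\alpha}+C\sum_j(\log q_j)^\kappa
\leq C\Bigl(N\sum_j|P_j|\Bigr)^{\alpha}+CN\leq CN^\alpha .
\]
So $F(\psi)\leq Z:=C(Z_0+N^\alpha)$, which proves (c). When $d=3$ we have $\beta=\frac12$ and $\kappa=2$, hence $\alpha=1$. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: transport}]
The optimal weights satisfy $\int_{C_i}\rho=m_i$. Hence $|C_i\cap B_1|\geq c_0/(\Lambda'N)$, and Theorem~\ref{thm: main} applies with $\delta=c_0/\Lambda'$.
\end{proof}

\begin{rmk}
In computations one often intersects the cells with a fixed polytope $X\subset B_1$. Each face of the resulting subdivision is the intersection of a face of $X$ with a face of the diagram. Its size is therefore at most $F(\psi)$ times the number of faces of $X$.
\end{rmk}

\appendix
\section{An example with quadratically many faces}\label{sec: example}

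Points on two skew lines are the classical example of a large diagram in $\R^3$. We check here that they remain so under condition \eqref{eqn: fat}. Thus the bound of Theorem~\ref{thm: main} cannot hold for arbitrary sites.

\begin{lem}
For every even $N$ there are $N$ sites in $B_1\subset\R^3$, and weights satisfying \eqref{eqn: fat} with $\delta=1/8$, such that $F(\psi)\geq N^2/4$.
\end{lem}

\begin{proof}
For $1\leq i\leq N/2$, let $I_i=[(i-1)/N,\,i/N]$ and let $a_i$ be its midpoint. Take the sites
\[
y_i=(a_i,0,\tfrac12),\qquad y_i'=(0,a_i,-\tfrac12),
\]
and give both of them the weight $a_i^2/2$. Then
\[
u(x)=\max\bigl\{\varphi(x_1)+\tfrac12x_3,\ \varphi(x_2)-\tfrac12x_3\bigr\},\qquad \varphi(s)=\max_i\bigl(sa_i-\tfrac12a_i^2\bigr).
\]
For $s\in I_i$ the maximum defining $\varphi$ is attained at $i$, and only there if $s$ is interior to $I_i$. The oscillation of $\varphi$ on $[0,\frac12]$ is at most $\frac14$. Hence the cell of $y_i$ contains $I_i\times[0,\frac12]\times[\frac14,\frac12]$, which is a subset of $B_1$ of volume $1/(8N)$. The same bound holds for $y_i'$ by symmetry.

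Finally, the point $x=(a_i,a_j,\varphi(a_j)-\varphi(a_i))$ lies in $B_1$ and has $Y(x)=\{y_i,y_j'\}$. These $N^2/4$ sets are distinct.
\end{proof}

\end{document}
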